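\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[The invariants of eight points via a determinant]
{The relations among the invariants of eight points on the line via a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\def\SL{\mathrm{SL}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}

\begin{document}

\begin{abstract}
Howard, Millson, Snowden and Vakil proved that, over $\Q$, the ideal of
relations among the invariants of eight ordered points on the line is
generated by the 14 partial derivatives of a skew-invariant cubic, and that
these derivatives have no linear syzygies. Their proof uses the characters of
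$S_8$, the classification of simple Lie algebras, the Hochster--Roberts
theorem and Gorenstein duality. We give a short proof that uses none of these.
The polarization of the cubic is an $8\times 8$ determinant, and the syzygies
are found by evaluating it on configurations in which the points coincide in
two groups of four. The argument works in every characteristic, so it also
proves the integral form of the theorem, which was obtained by computer.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $R$ for the graded ring of projective invariants of eight ordered points
on $\P^1$, so that $M_8=\Proj(R)$ is the GIT quotient $(\P^1)^8/\!/\SL(2)$.
By a theorem of Kempe \cite{Kempe}, the 14-dimensional space $V=R^{(1)}$
generates $R$. To present $R$ one must therefore find generators for the
kernel $I$ of $\Sym(V)\to R$.

The analogous ideal is zero for four points, and is generated by the Segre
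cubic for six. For eight points, computer calculations of Koike \cite{Koike}
and of Freitag and Salvati Manni \cite{FSM} show that 14 quadrics generate $I$
in characteristic zero. Howard, Millson, Snowden and Vakil explained these
quadrics by the following theorem \cite[Theorem~1.1]{eight}, which confirmed a
prediction of Dolgachev.

\begin{theorem}
\label{mainthm}
Over $\Q$, the $S_8$-skew-invariants in $\Sym^3(V)$ form a line, spanned by
the skew-average of the cube of any matching. Let $s$ be a non-zero element of
this line. Then $s\in I$, the 14 partial derivatives of $s$ generate $I$, and
they admit no non-zero syzygy with constant or linear coefficients. In
particular, the affine cone over $M_8$ is the singular scheme of the affine
hypersurface $s=0$, and $M_8$ is the singular locus of $s=0$ in $\P^{13}$.
\end{theorem}

Our purpose is to give an elementary proof. A few more lines yield the
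integral statement \cite[Theorem~1.2]{eight} as well.

\begin{theorem}
\label{mainthm2}
The cubic $s$ can be scaled so that it is defined over $\Z$ and, together with
its partial derivatives, generates $I$ over $\Z$. The partial derivatives
alone generate $I$ over $\Z[1/3]$, but over $\Z$ the ideal they generate does
not contain $s$.
\end{theorem}

In \cite{eight} this is proved by computing Smith normal forms by machine, and
a proof without a computer is asked for. We know of no earlier one.

\subsection{Outline of the proof}

There are three steps.
\begin{enumerate}
\item The trilinear form of $s$, evaluated on configurations $p,q,r$ of eight
vectors in the plane, is $\det(p_i\otimes q_i\otimes r_i)$. This vanishes when
$p=q$, so the partial derivatives of $s$ lie in $I$ (\S\ref{s-cubic}).
\item A linear syzygy is an endomorphism of $V^*$ annihilating this form. One
substitution shows that each configuration consisting of two quadruple points
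is an eigenvector, and a second shows that the eigenvalues agree
(\S\ref{s-syzygy}). The endomorphism is thus a scalar, which must be zero
over $\Q$. Counting dimensions, the partial derivatives generate $I$ through
degree three.
\item Hall's marriage theorem and a pigeonhole argument on $4\times4$ matrices
show that $I$ needs no generators of higher degree (\S\ref{s-degree}).
\end{enumerate}
Besides linear algebra and Hall's theorem, we use only the Clebsch--Gordan
rule and the two fundamental theorems of classical invariant theory stated in
\S\ref{s-review}.

\subsection{Relationship with earlier work}

Step (2) is the main new point. In \cite{eight}, linear syzygies are excluded
by decomposing $V\otimes V$ under $S_8$ and classifying the $S_8$-stable Lie
subalgebras of $\mathfrak{sl}(V)$. The later account \cite{geometry} is
Lie-theoretic too. Generators of higher degree are excluded in \cite{eight} by
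the self-duality of the minimal free resolution of $R$; this also gives the
Betti numbers, which we do not treat. The alternative used in \cite{geometry}
is the cubic bound of \cite{ideal}, proved for any number of points by toric
degeneration. Step (3) replaces both arguments.

Several ingredients are borrowed, and we reprove each of them. From
\cite{eight} we take the construction of $s$ from the volume form on the
tensor cube of the plane (Proposition~\ref{prop:cubic}), the reading of a
linear syzygy as an endomorphism, and the use of the coincidence
$\dim I^{(3)}=14^2$. The proof of Kempe's theorem by bipartite graphs is from
\cite{equations}. Lemma~\ref{lem:birkhoff} is the case $n=4$ of a theorem of
Diaconis and Eriksson \cite[\S4]{DE}. Our proof of it is their argument, run
in all degrees so that no Gr\"obner basis bound is needed.

\section{Review of the ring $R$}
\label{s-review}

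In this section we fix notation and record a spanning set for $R$ and the
dimensions of its first graded pieces. The base ring $k$ is $\Z$ or a field.
For Theorem~\ref{mainthm} alone, one may take $k=\Q$ throughout the paper.

\subsection{Invariants and graphs}

Let $L=\{1,\dots,8\}$, and let $U=k^2$ with standard basis
$\epsilon_1,\epsilon_2$. A \emph{configuration} is a tuple $p=(p_i)_{i\in L}$
of vectors $p_i=(x_i,y_i)$ in $U$. By definition, $R^{(d)}$ consists of the
polynomials in the $x_i,y_i$ that are homogeneous of degree $d$ in each $p_i$
and invariant under the group scheme $\SL(2)$. The brackets
$[ij]=x_iy_j-x_jy_i$ are invariant and satisfy the Pl\"ucker relation
\begin{equation}
\label{eq:plucker}
[ab][cd]=[ac][bd]-[ad][bc].
\end{equation}
The following classical theorems hold over any base ring; see \cite[\S3]{DP}
or \cite[Chapter~7]{BV}.
\begin{itemize}
\item[(F1)] The brackets generate the algebra of $\SL(2)$-invariant
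polynomials in $p$.
\item[(F2)] If $Y$ and $Z$ are matrices of indeterminates of sizes $4\times2$
and $2\times4$, then the ideal of relations among the entries of $YZ$ is
generated by the $3\times3$ minors.
\end{itemize}

For a directed multigraph $\Gamma$ on $L$, let $X_\Gamma$ be the product of
the brackets $[ij]$ over its edges $(i,j)$. By (F1), the $X_\Gamma$ with
$\Gamma$ regular of valence $d$ span $R^{(d)}$. When $d=1$ we call $\Gamma$,
and also $X_\Gamma$, a \emph{matching}.

\subsection{Bipartite graphs}

A \emph{line} of a matrix is a row or a column. Inequalities between matrices
are meant entry by entry.

\begin{lemma}
\label{lem:hall}
Let $m$ be a $4\times4$ matrix of non-negative integers.
\begin{enumerate}
\item[(a)] If every line has sum $d$, then $m$ is a sum of $d$ permutation
matrices.
\item[(b)] If one row and one column have sum $d\ge3$, and the other lines
have sum $d-1$, then $m\ge\pi$ for some permutation matrix $\pi$.
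\end{enumerate}
\end{lemma}

\begin{proof}
By Hall's theorem, $m\ge\pi$ for some $\pi$ unless the non-zero entries of
some $r$ rows lie in $r-1$ columns. In (a) this would give $rd\le(r-1)d$; so
if $d>0$ we can subtract a permutation matrix and use induction. In (b) it
would give $r(d-1)\le(r-1)(d-1)+1$, that is, $d\le2$.
\end{proof}

A \emph{half} is a four-element subset $H$ of $L$. An edge \emph{crosses} $H$
if exactly one of its ends is in $H$.

\begin{lemma}
\label{lem:kempe}
For any half $H$, the module $R^{(d)}$ is spanned by the $X_\Gamma$ with
$\Gamma$ regular of valence $d$ and all edges directed from $H$ to
$L\setminus H$. Consequently $V$ generates $R$.
\end{lemma}

\begin{proof}
A regular graph has as many edges inside $H$ as inside $L\setminus H$.
Applying \eqref{eq:plucker} to one edge of each kind replaces both by crossing
edges. Repeat until all edges cross $H$, and reverse edges as needed at the
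cost of a sign. The resulting graphs are unions of matchings by
Lemma~\ref{lem:hall}(a).
\end{proof}

\subsection{Dimensions}
\label{s-dim}

Over $\Q$, the Clebsch--Gordan rule gives the multiplicities of
$\Sym^0U,\Sym^2U,\dots,\Sym^{4d}U$ in $(\Sym^dU)^{\otimes4}$. For $d=1,2,3$
they are
\[
(2,3,1),\qquad(3,6,6,3,1),\qquad(4,9,11,10,6,3,1).
\]
By Schur's lemma, $\dim R^{(d)}$ is the sum of their squares, namely $14$,
$91$ and $364$.

These dimensions are the same over any field $k$. Indeed, an integer
polynomial is invariant as soon as a non-zero multiple of it is, so
$R^{(d)}_\Z$ is a direct summand of the lattice of all polynomials of its
multidegree. Thus $R_\Z\otimes k\to R_k$ is injective, and it is surjective by
(F1). Over any field we therefore have $I^{(0)}=I^{(1)}=0$ and
\begin{equation}
\label{eq:dim}
\dim I^{(2)}=105-91=14,\qquad \dim I^{(3)}=560-364=196.
\end{equation}

\section{The skew-invariant cubic as a determinant}
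\label{s-cubic}

\noindent
{\it We work over $\Q$ until the last lemma of this section.}

\vskip 1ex

Here we construct $s$, show that its partial derivatives are relations, and
compute the values of its trilinear form that we will need. The space
$W=U\otimes U\otimes U$ has dimension eight, so for configurations $p,q,r$ we
may form, in the standard basis of $W$,
\[
D(p,q,r)=\det(p_1\otimes q_1\otimes r_1,\ \dots,\ p_8\otimes q_8\otimes r_8).
\]

\begin{proposition}
\label{prop:cubic}
The function $D$ spans the skew-invariants in $V^{\otimes3}$. It is a non-zero
multiple of the skew-average of $X_\Gamma^{\otimes3}$ for every matching
$\Gamma$, and in particular is a symmetric tensor.
\end{proposition}

\begin{proof}
An element of $V^{\otimes3}$ is a function of $(p,q,r)$ that is linear in each
of the 24 vectors. It can thus be viewed as an 8-linear form on $W$, evaluated
at $w_i=p_i\otimes q_i\otimes r_i$. If it is skew-invariant, this form is
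alternating, and so is a multiple of the determinant. The form attached to
$X_\Gamma^{\otimes3}$ is $\prod_{(i,j)\in\Gamma}\eta(w_i,w_j)$, where $\eta$,
the tensor cube of the bracket, is a non-degenerate alternating form on $W$.
Its skew-average is a non-zero multiple of
$\eta\wedge\eta\wedge\eta\wedge\eta\ne0$.
\end{proof}

Let $e_p\in V^*$ be evaluation at $p$. The $e_p$ span $V^*$. Viewing $\Sym(V)$
as the ring of polynomials on $V^*$, the ideal $I$ consists of those that
vanish at every $e_p$. The tensor $D$ is a symmetric trilinear form $T$ on
$V^*$, with $T(e_p,e_q,e_r)=D(p,q,r)$. We define
\[
s(v)=\tfrac16\,T(v,v,v).
\]
Symmetric tensors and cubics correspond $S_8$-equivariantly, so
Proposition~\ref{prop:cubic} proves the first sentence of
Theorem~\ref{mainthm}, with $s$ spanning the line. The directional derivatives
of $s$ are
\begin{equation}
\label{eq:polar}
(\partial_us)(v)=\tfrac12\,T(v,v,u),\qquad
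\partial_u\partial_v\partial_ws=T(u,v,w).
\end{equation}

\begin{proposition}
\label{prop:vanish}
The ideal $I$ contains $s$ and its partial derivatives.
\end{proposition}

\begin{proof}
The eight vectors $p_i\otimes p_i\otimes r_i$ are symmetric in the first two
factors, so they lie in a six-dimensional subspace of $W$. Hence
$T(e_p,e_p,u)=0$ for $u=e_r$, and therefore for all $u\in V^*$. Thus
$\partial_us$ and $s$ vanish at $e_p$.
\end{proof}

For a half $H$, let $e_H$ be evaluation at the configuration with
$p_i=\epsilon_1$ for $i\in H$ and $p_i=\epsilon_2$ otherwise. Every element of
$V$ is a combination of the monomials
$\prod_{i\in H}x_i\prod_{i\notin H}y_i$, and $e_H$ extracts the corresponding
coefficient. So the $e_H$ span $V^*$.

\begin{lemma}
\label{lem:values}
Let $v\in V^*$.
\begin{enumerate}
\item[(a)] If two halves $H,H'$ share at least three elements, then
$T(e_H,e_{H'},v)=0$.
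\item[(b)] Let $\Gamma$ be a matching with edges $E_1,\dots,E_4$, and put
$H'=E_1\cup E_2$ and $H''=E_1\cup E_3$. Then
$T(e_{H'},e_{H''},v)=\pm v(X_\Gamma)$, with a sign independent of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $v=e_r$. In (a), three columns of the determinant lie in the plane
$\epsilon_1\otimes\epsilon_1\otimes U$. In (b), each of the four planes
$\epsilon_a\otimes\epsilon_b\otimes U$ contains the two columns indexed by one
edge of $\Gamma$. After reordering the columns the matrix is block diagonal,
and the block of the edge $(i,j)$ has determinant $\det(r_i,r_j)$.
\end{proof}

The last lemma is needed only for Theorem~\ref{mainthm2}.

\begin{lemma}
\label{lem:integral}
The cubic $s$ lies in $\Sym^3(V_\Z)$. Over $\Z$ and over any field, the $e_H$
span $V^*$, and Proposition~\ref{prop:vanish} and Lemma~\ref{lem:values} hold
with $T(u,v,w)=\partial_u\partial_v\partial_ws$.
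\end{lemma}

\begin{proof}
Since $V_\Z$ is a direct summand of the lattice of multilinear polynomials
(\S\ref{s-dim}), the coefficient functionals $e_H$ span its dual. By
Lemma~\ref{lem:values}(a) with $H=H'$,
\[
s\Big(\sum_Hc_He_H\Big)=\sum_{\{H,H',H''\}}T(e_H,e_{H'},e_{H''})\,
c_Hc_{H'}c_{H''},
\]
the sum being over unordered triples of distinct halves. The coefficients are
determinants of integer matrices. Writing a basis of $V_\Z^*$ in terms of the
$e_H$, we see that $s$ has integer coefficients in that basis. The remaining
assertions are identities over $\Z$ that hold over $\Q$. They therefore hold
over $\Z$, and after any base change.
\end{proof}

\section{The linear syzygies of the partial derivatives}
\label{s-syzygy}

\noindent
{\it In this section and the next two, $k$ is any field.}

\vskip 1ex

Choose a basis $\xi_1,\dots,\xi_{14}$ of $V$, with dual basis
$v_1,\dots,v_{14}$, and put $\partial_i=\partial/\partial\xi_i$. We show that,
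up to scaling, Euler's identity $\sum\xi_i\partial_is=3s$ is the only linear
relation among $s$ and the cubics $\xi_j\partial_is$.

\begin{proposition}
\label{prop:syzygy}
Suppose $\sum_i\ell_i\,\partial_is=cs$, with $\ell_i\in V$ and $c\in k$. Then
there is $\lambda\in k$ such that $\ell_i=\lambda\xi_i$ for all $i$, and
$c=3\lambda$.
\end{proposition}

We first need equations for the line through $e_H$.

\begin{lemma}
\label{lem:line}
Let $H$ be a half. If $v\in V^*$ vanishes on every matching with exactly two
edges crossing $H$, then $v$ is a multiple of $e_H$.
\end{lemma}

\begin{proof}
The 24 matchings directed from $H$ to $L\setminus H$ span $V$ by
Lemma~\ref{lem:kempe}, and $e_H$ takes the value $1$ on each. If two of them
differ by exchanging the heads of two edges, then by \eqref{eq:plucker} their
difference is a matching with exactly two edges crossing $H$. As
transpositions generate $S_4$, the functional $v$ takes the same value on all
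24.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:syzygy}]
Define $A\in\End(V^*)$ by $Au=\sum_i\ell_i(u)v_i$. Applying
$\partial_u\partial_v\partial_w$ to the given relation yields
\begin{equation}
\label{eq:derivation}
T(Au,v,w)+T(u,Av,w)+T(u,v,Aw)=c\,T(u,v,w).
\end{equation}

\emph{Each $e_H$ is an eigenvector of $A$.} Let $\Gamma$ be a matching with
exactly two edges $E_2,E_3$ crossing $H$, and let $E_1$ be its edge inside
$H$. Put $H'=E_1\cup E_2$ and $H''=E_1\cup E_3$, and substitute
$(u,v,w)=(e_H,e_{H'},e_{H''})$ in \eqref{eq:derivation}. Both $H'$ and $H''$
share three elements with $H$, so every term but the first vanishes by
Lemma~\ref{lem:values}(a). The first is $\pm(Ae_H)(X_\Gamma)$ by
Lemma~\ref{lem:values}(b). Thus $Ae_H$ vanishes on all such matchings, and
Lemma~\ref{lem:line} gives $Ae_H=\lambda_He_H$ for some $\lambda_H\in k$.

\emph{The eigenvalues agree.} Let $H_1,H_2$ be halves. Match $H_1\cap H_2$
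with $L\setminus(H_1\cup H_2)$, and $H_1\setminus H_2$ with
$H_2\setminus H_1$. Every edge of the resulting matching $\Gamma$ crosses both
halves, so $e_{H_i}(X_\Gamma)=\pm1$. With $H',H''$ attached to $\Gamma$ as in
Lemma~\ref{lem:values}(b), we have $T(e_{H_i},e_{H'},e_{H''})=\pm1$, and
\eqref{eq:derivation} gives
\[
\lambda_{H_i}+\lambda_{H'}+\lambda_{H''}=c\qquad(i=1,2).
\]
Hence all the $\lambda_H$ have a common value $\lambda$, and $c=3\lambda$.
Since the $e_H$ span $V^*$, the map $A$ is multiplication by $\lambda$, that
is, $\ell_i=\lambda\xi_i$.
\end{proof}

\section{The ideal is generated in degrees at most three}
\label{s-degree}

This section, which makes no use of the cubic, proves the following bound.

\begin{proposition}
\label{prop:degree}
The ideal $I$ is generated in degrees at most three.
\end{proposition}

Let $z=(z_{ij})$ be a $4\times4$ matrix of indeterminates. Let
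$B^{(d)}\subset k[z]$ be the span of the monomials $z^m$ whose exponent matrix
$m$ has all line sums equal to $d$, and put $B=\bigoplus_dB^{(d)}$. Let $P$ be
the polynomial ring with a variable $t_\pi$ of degree one for each $4\times4$
permutation matrix $\pi$. We have graded homomorphisms
\[
P\xrightarrow{\ \alpha\ }B\xrightarrow{\ \beta\ }R,
\]
where $\alpha(t_\pi)=z^\pi$ and $\beta$ substitutes $[i,j+4]$ for $z_{ij}$.
They are surjective by Lemmas~\ref{lem:hall}(a) and~\ref{lem:kempe}. We treat
their kernels in turn.

\begin{lemma}
\label{lem:minors}
The kernel of $\beta$ is generated in degrees at most two.
\end{lemma}

\begin{proof}
The matrix $([i,j+4])$ is the product of the matrix with rows $(x_i,y_i)$ and
the matrix with columns $(y_{j+4},-x_{j+4})^t$, so (F2) applies. Minors are
homogeneous in each row and column of $z$. Hence the degree $d$ part of
$\ker\beta$ is spanned by products $z^m\Delta$, where $\Delta$ is a $3\times3$
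minor, and $m$ has sum $d-1$ in the six lines of $\Delta$ and sum $d$ in the
other two. If $d\ge3$, Lemma~\ref{lem:hall}(b) gives $\pi\le m$. Then
$z^m\Delta=z^\pi\cdot z^{m-\pi}\Delta$ is a multiple of an element of
$\ker\beta$ of degree $d-1$.
\end{proof}

\begin{lemma}[Diaconis--Eriksson]
\label{lem:birkhoff}
The kernel of $\alpha$ is generated in degrees at most three.
\end{lemma}

\begin{proof}
The kernel is spanned by the differences of monomials
$F=t_{\pi_1}\cdots t_{\pi_d}$ and $G=t_{\sigma_1}\cdots t_{\sigma_d}$ with the
same sum $m=\sum\pi_a=\sum\sigma_b$. We show by induction on $d$ that
$F\equiv G$ modulo the ideal generated by such differences of degree at most
three. Let $d\ge4$.

We first claim that $F\equiv G$ whenever some $\pi_a$ and some $\sigma_b$ have
at least two $1$'s in common. Say $a=b=1$. Each of the remaining $1$'s of
$\sigma_1$, of which there are at most two, occurs in one of
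$\pi_2,\dots,\pi_d$. After renumbering, $\sigma_1\le\pi_1+\pi_2+\pi_3$. By
Lemma~\ref{lem:hall}(a), $\pi_1+\pi_2+\pi_3=\sigma_1+\rho+\rho'$ for
permutation matrices $\rho,\rho'$. A cubic relation therefore turns $F$ into a
monomial that shares the factor $t_{\sigma_1}$ with $G$, and the claim follows
from the inductive hypothesis.

Suppose $m$ has a zero entry. Its other 15 entries add up to $4d$, so by the
Cauchy--Schwarz inequality
\[
\sum_{a,b}\#\{\text{common $1$'s of $\pi_a$ and $\sigma_b$}\}
=\sum_{i,j}m_{ij}^2\ge\frac{(4d)^2}{15}>d^2.
\]
One of the $d^2$ pairs $(a,b)$ thus has two common $1$'s, and the claim
applies.

Suppose $m$ has no zero entry. Then every permutation matrix $\tau$ satisfies
$\tau\le m$, so by Lemma~\ref{lem:hall}(a) the variable $t_\tau$ divides some
monomial with sum $m$. Pass from $\pi_1$ to $\sigma_1$ by exchanging two rows
at a time, and choose such a monomial for each matrix on the way. Consecutive
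matrices have two $1$'s in common, so the claim links $F$ to $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
The kernel of $\beta\alpha$ is generated by $\ker\alpha$ and lifts of
generators of $\ker\beta$, hence in degrees at most three. The map
$\beta\alpha$ factors through a graded surjection $P\to\Sym(V)$, which carries
this kernel onto $I$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{mainthm}}
\label{s-fin}

Let $J\subset\Sym(V)$ be the ideal generated by $s$ and its partial
derivatives.

\begin{proposition}
\label{prop:equal}
Over any field, the 14 partial derivatives of $s$ are linearly independent,
and $J=I$.
\end{proposition}

\begin{proof}
If $\sum a_i\partial_is=0$ with $a_i\in k$, multiply by $\xi_1$ and apply
Proposition~\ref{prop:syzygy}. We get $a_i\xi_1=\lambda\xi_i$ for all $i$,
which forces $\lambda=0$ and then $a_i=0$. So $\dim J^{(2)}=14$. By the same
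proposition, the $197$ cubics $s$ and $\xi_j\partial_is$ satisfy exactly one
linear relation up to scaling, so $\dim J^{(3)}=196$. Now $J\subset I$ by
Proposition~\ref{prop:vanish}, and \eqref{eq:dim} shows that the two ideals
agree in degrees at most three. They are equal by
Proposition~\ref{prop:degree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The description of the skew-invariant cubics was proved in \S\ref{s-cubic}.
Over $\Q$, Euler's identity puts $s$ in the ideal of its partial derivatives,
so these generate $J=I$. They are linearly independent by
Proposition~\ref{prop:equal}. They have no linear syzygy, because $c=0$ in
Proposition~\ref{prop:syzygy} forces $\lambda=0$. Finally, $J$ is by
definition the ideal of the singular scheme of $s=0$, while $I$ is the ideal
of the cone over $M_8$.
\end{proof}

\section{Passing to $\Z$: proof of Theorem~\ref{mainthm2}}

\noindent
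{\it The base ring is now $\Z$.}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
By Lemma~\ref{lem:integral}, the cubic $s$ is integral and $J\subset I$. Let
$\ell$ be a prime. The surjection $\Sym^d(V)\to R^{(d)}$ splits, since
$R^{(d)}$ is free, so by \S\ref{s-dim} the ideal of relations over $\F_\ell$
is $I\otimes\F_\ell$. Proposition~\ref{prop:equal} says that $J$ maps onto it.
The finitely generated abelian group $I^{(d)}/J^{(d)}$ is thus divisible by
every prime, and is zero. Hence $I=J$; in particular $M_8$ is the singular
scheme of $s=0$ over $\Z$.

Over $\Z[1/3]$, Euler's identity makes the generator $s$ redundant. If
$s=\sum\ell_i\partial_is$ held over $\Z$, then Proposition~\ref{prop:syzygy},
applied over $\F_3$ with $c=1$, would give $1=3\lambda=0$.
\end{proof}

\begin{thebibliography}{HMSV4}

\bibitem[BV]{BV}
W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math.
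1327, Springer, 1988.

\bibitem[DE]{DE}
P.~Diaconis and N.~Eriksson, \emph{Markov bases for noncommutative Fourier
analysis of ranked data}, J. Symbolic Comput. \textbf{41} (2006), 182--195;
arXiv:math/0405060.

\bibitem[DP]{DP}
C.~De~Concini and C.~Procesi, \emph{A characteristic free approach to
invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

\bibitem[FSM]{FSM}
E.~Freitag and R.~Salvati Manni, \emph{The modular variety of hyperelliptic
curves of genus three}, Trans. Amer. Math. Soc. \textbf{363} (2011), 281--312.

\bibitem[HMSV1]{equations}
B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{The equations for the
moduli space of $n$ points on the line}, Duke Math. J. \textbf{146} (2009),
175--226.

\bibitem[HMSV2]{eight}
B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{The ring of projective
invariants of eight points on the line via representation theory},
arXiv:0809.1233 (2008).

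\bibitem[HMSV3]{ideal}
B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{The ideal of relations
for the ring of invariants of $n$ points on the line}, J. Eur. Math. Soc.
\textbf{14} (2012), 1--60; arXiv:0909.3230.

\bibitem[HMSV4]{geometry}
B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{The geometry of eight
points in projective space: representation theory, Lie theory and dualities},
Proc. London Math. Soc. \textbf{105} (2012), 1215--1244; arXiv:1103.5255.

\bibitem[Ke]{Kempe}
A.~B.~Kempe, \emph{On regular difference terms}, Proc. London Math. Soc.
\textbf{25} (1894), 343--359.

\bibitem[Ko]{Koike}
K.~Koike, \emph{The projective embedding of the configuration space $X(2,8)$},
preprint.

\end{thebibliography}

\end{document}
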